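# Holomorphic and tropical discs on all elliptic K3 surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin proved that the open Gromov–Witten invariants of an elliptic K3 surface with 24 nodal fibres are weighted counts of tropical discs, and later allowed fibres of types $I_n, II, III, IV$. We prove the correspondence for every elliptic K3 surface and determine the contribution of every Kodaira fibre. For $IV^*, III^*, II^*$ it is given by log Gromov–Witten invariants of del Pezzo surfaces of degree $3,2,1$. We also prove Lin's integrality and positivity conjectures, with an additional divisibility.

## 1. Introduction

Let $\pi:X\to B$ be an elliptic K3 surface, not necessarily with a section, with holomorphic symplectic form $\sigma$. Let $\Delta$ be the set of critical values and $B_0=B\setminus\Delta$. For $u\in B_0$ put
$$L_u=\pi^{-1}(u),\qquad \Gamma_u=H_2(X,L_u),\qquad \Lambda_u=H_1(L_u),\qquad Z_\gamma(u)=\int_\gamma\sigma .$$
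Let $w(\gamma)$ be the divisibility of $\partial\gamma\in\Lambda_u$. We only count classes with $\partial\gamma\ne0$ and $Z_\gamma(u)\neq0$.

Lin [L1, L2] defined open Gromov–Witten invariants $\tilde\Omega(\gamma;u)$ for $u$ outside a wall $W'_\gamma$. They count discs that are holomorphic after hyperkähler rotation.

### Known results

We use the following two theorems of Lin as published. They are our only input from Floer theory.

**(F1)** [L2, Theorem 1.1 and §6.5]. If all singular fibres are nodal, then $\tilde\Omega(\gamma;u)$ is the weighted count of tropical discs.

**(F2)** [L3, Theorem 4.3; L2, §6.5]. If $u\notin W'_\gamma$, this condition and the value $\tilde\Omega(\gamma;u)$ persist under small deformations of $u$ and of the elliptic K3 surface, whatever its singular fibres. (Lin states this along paths. That is equivalent, since a convergent sequence has a subsequence on a smooth path.)

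To our knowledge, the best previous extension of (F1) is [L3, Theorem 4.9], which allows fibres $I_n,II,III,IV$. That paper treats $I_0^*$ partially and asks for the contributions of all Kodaira fibres.

### New results

**Theorem A.** *Let $X$ be any elliptic K3 surface. For every $\gamma$ and every generic $u\notin W'_\gamma$,*
$$\tilde\Omega(\gamma;u)=\tilde\Omega^{\rm trop}(\gamma;u).$$
*The right side is a finite weighted count of tropical discs, in which a leaf of local class $\alpha$ at $p\in\Delta$ has the weight $N_p(\alpha)$ defined in §3.*

*For $I_n$, this weight is $(-1)^{d-1}/d^2$ on $d$ times a thimble, and zero otherwise. For an additive fibre it is a coefficient of the planar scattering diagram with $\nu_1,\nu_2,\nu_3$ lines coming from the directions $(1,0),(0,1),(-1,-1)$:*

| fibre | $II$ | $III$ | $IV$ | $I_n^*$ | $IV^*$ | $III^*$ | $II^*$ |
|---|---|---|---|---|---|---|---|
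| $\nu_1,\nu_2,\nu_3$ | $1,1,0$ | $1,1,1$ | $1,1,2$ | $2,2,n+2$ | $2,3,3$ | $2,3,4$ | $2,3,5$ |

*Equivalently, it is a genus zero, maximal tangency Gromov–Witten invariant of $\mathbb P^2$ blown up at $\nu_1,\nu_2,\nu_3$ points of the three coordinate lines, relative to their strict transform.*

Generic points are defined in §4. They are dense, so by (F2) the theorem determines all the invariants. It also gives $\tilde\Omega(\alpha;u)=N_p(\alpha)$ for local classes of small area, which answers Lin's question. In the last three columns, contracting two boundary components gives a del Pezzo surface of degree $3,2,1$ with a nodal anticanonical curve.

**Theorem B.** *Let $X$ be any elliptic K3 surface and let $u\notin W'_{\gamma/k}$ for all $k\mid\gamma$. Define numbers $n(\gamma;u)$ recursively by*
$$\tilde\Omega(\gamma;u)=\sum_{k\mid\gamma}(-1)^{w-w/k}\,\frac{w}{k^3}\;n(\gamma/k;u),\qquad w=w(\gamma).\tag{1}$$
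*Then $n(\gamma;u)$ is a non-negative integer.*

Lin's BPS numbers, for the quadratic refinement $(-1)^w$, are $\Omega=(-1)^{w-1}wn$. So they are integers, as conjectured in [L2, §4.1], and moreover multiples of $w$. For primitive $\gamma$ the slab function is
$$\exp\sum_d d\,\tilde\Omega(d\gamma)T^d=\prod_d\big(1-(-1)^{dw}T^d\big)^{d\,\Omega(d\gamma)} .$$
It therefore has non-negative integer coefficients, as conjectured in [L2, §6.5]. The same sign and divisibility were observed experimentally for the Minahan–Nemeschansky theories [HN, DMN].

### Method and credit

We split each singular fibre so that all the new periods have one phase. The affine structure then becomes radial, and all local scattering happens at a single point.

Splitting fibres is used in [L3] and in the string junction literature [DMN]. The comparison of slits with lines follows [KS, GHK1]. Mandel [M] matched Kodaira types with positive Looijenga pairs. Positivity comes from Davison–Mandel [DM]. Divisibility at roots of unity appears for particular surfaces in [BBG].

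## 2. Planar scattering

Write $\langle\,,\rangle$ for the determinant on $\mathbb Z^2$, and put $b_d=(-1)^{d-1}/d^2$.

Let $m_1,\dots,m_k$ be nonzero vectors in $\mathbb Z^2$ with nonzero sum, and let $\ell_i$ be a line parallel to $m_i$. A *planar tree* with these ends is a rooted tree with labelled leaves, mapped to $\mathbb R^2$ as follows.

- Each edge is directed towards the root and carries a nonzero vector. It maps to a nondegenerate segment or half-line in that direction.
- Leaf $i$ comes from infinity along $\ell_i$ and carries $m_i$. The root edge goes to infinity.
- At each vertex the incoming vectors are not all collinear, and their sum is the outgoing vector.

For generic lines each vertex has two incoming vectors $m',m''$. The sum over trees of $\prod|\langle m',m''\rangle|$ is independent of the generic lines [GPS, Proposition 2.7]. Call it $G(m_1,\dots,m_k)$. For any vertex $v$, let $G(v)$ be $G$ of its incoming vectors.

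**Lemma 2.1.** *For arbitrary lines $\ell_i$, the sum over planar trees of $\prod_vG(v)$ is $G(m_1,\dots,m_k)$. All the root edges lie on one line.*

*Proof.* On an edge with vector $m$ the moment $\langle m,x\rangle$ is constant, and moments add at vertices. This gives the second claim. It also shows that, for a given combinatorial type, the vertices depend linearly on the moments of the leaves.

Translate the lines by small generic amounts. As these tend to zero, each tree converges, after contraction of edges, to a tree for the original lines. The trees converging to a given one arise by resolving its vertices in turn. The lines entering a vertex $v$ are generic, because their moments involve disjoint sets of leaves. So the resolutions of $v$ contribute $G(v)$. ∎

Let $\Gamma$ be a lattice with a homomorphism $\partial:\Gamma\to\mathbb Z^2$, and write $\langle\alpha,\beta\rangle=\langle\partial\alpha,\partial\beta\rangle$. Edges may now carry classes in $\Gamma$.

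Let $\partial e$ be primitive and let $\ell$ be a line parallel to it. Consider two rules, in each of which $j$ labelled extra leaves carry a factor $1/j!$.

- **Line rule.** Extra leaves of class $de$, $d\geq1$, and weight $b_d$ may arrive along $\ell$. Edges cross $\ell$ unchanged.
- **Slit rule.** Extra leaves of class $-de$ and weight $b_d$ may arrive along $\ell$. The two sides of $\ell$ are glued by the shear that changes a crossing class $\alpha$ to $\alpha+|\langle\alpha,e\rangle|e$.

**Lemma 2.2.** *Fix classes $\alpha_1,\dots,\alpha_k$, $k\ge1$, arriving at a point of $\ell$, and a class leaving it. The weight of this vertex, summed over extra leaves, is the same under both rules.*

*Proof.* By Lemma 2.1 we may move the lines of the $\alpha_i$ generically, keeping the extra leaves on $\ell$. Then the other edges meet $\ell$ one at a time.

For an edge of class $\alpha$ put $h=|\langle\alpha,e\rangle|$. Attaching leaves of multiplicities $d_1,\dots,d_j$ gives the factor $\prod hd_ib_{d_i}$, and $\exp(h\sum db_dT^d)=(1+T)^h$. So the line rule produces $\alpha+ie$ with weight $\binom hi$. The slit rule produces $\alpha+(h-i)e$ with weight $\binom hi$. These outputs agree, and the shear preserves all other vertex weights. ∎

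Let $a$ be a function on classes with nonzero boundary, supported in a finitely generated strictly convex monoid. Put
$$\mathcal Sa(\gamma)=\sum_{k\ge1}\frac1{k!}\sum_{\gamma_1+\dots+\gamma_k=\gamma}G(\partial\gamma_1,\dots,\partial\gamma_k)\prod_i a(\gamma_i).$$
By [GPS, Theorem 2.8], $\mathcal Sa$ gives the outgoing rays of the consistent scattering diagram with incoming rays $a$. Here $[\xi_\alpha,\xi_\beta]=\langle\alpha,\beta\rangle\xi_{\alpha+\beta}$, and a ray carries $\exp\sum a(\gamma)\xi_\gamma$, summed over the classes in its direction.

Define $n_a$ from $a$ by formula (1). Call $a$ *positive* if $n_a$ takes values in $\mathbb Z_{\ge0}$.

**Proposition 2.3.** *If $a$ is positive, then $n_{\mathcal Sa}-n_a$ takes values in $\mathbb Z_{\ge0}$. If $a,a'$ are positive and $n_a\le n_{a'}$, then $n_{\mathcal Sa}\le n_{\mathcal Sa'}$.*

*Proof. Quantization.* Use the quantum torus $\xi^\alpha\xi^\beta=t^{\langle\alpha,\beta\rangle}\xi^{\alpha+\beta}$. For a family $P$ of Laurent polynomials put
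$$\Phi(P)=\sum_\gamma\sum_{k\ge1}\frac{(-1)^{k-1}P_\gamma((-1)^{k-1}t^k)}{k(t^k-t^{-k})}\,\xi^{k\gamma}=\sum_\gamma A_\gamma(t)\,\xi^\gamma .$$
The positivity theorem [DM, Theorem 2.15] says the following. If the logarithms of the incoming rays are given by $\Phi(P)$ with $P_\gamma\in\mathbb Z_{\ge0}[t^{\pm1}]$, then those of the outgoing rays are given by $\Phi(P^+)$ with $P^+_\gamma-P_\gamma\in\mathbb Z_{\ge0}[t^{\pm1}]$. We apply it to
$$P_\gamma=n_a(\gamma)\,[w(\gamma)],\qquad [w]=\frac{t^w-t^{-w}}{t-t^{-1}}.$$

The consistent diagram is constructed by iterated brackets. So a graded Lie subalgebra containing the incoming terms contains the outgoing ones. The conditions
$$A_\gamma(t^{-1})=-A_\gamma(t),\qquad A_\gamma(-t)=(-1)^{w(\gamma)}A_\gamma(t)$$
define such a subalgebra, because $w(\alpha+\beta)\equiv w(\alpha)+w(\beta)+\langle\alpha,\beta\rangle \pmod 2$. By induction on the divisibility of $\gamma$, the polynomial $P^+_\gamma$ is invariant under $t\mapsto t^{-1}$ and has parity $w(\gamma)-1$. Thus for both $P$ and $P^+$,
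$$A_\gamma=\sum_{k\mid\gamma}(-1)^{w-w/k}\frac{P_{\gamma/k}(t^k)}{k(t^k-t^{-k})},\qquad w=w(\gamma).\tag{2}$$
Multiplying by $t-t^{-1}$ and letting $t\to1$ gives $P_\gamma^+(1)=w\,n_{\mathcal Sa}(\gamma)$. For the first claim it remains to show that $[w]$ divides $P^+_\gamma$.

*Divisibility.* Let $\zeta^2$ have order $N\ge2$, and put $t=\zeta e^\epsilon$. Consider the conditions
$$A_\gamma\in\mathbb C[[\epsilon]]\ \text{ if }N\nmid\partial\gamma,\qquad A_\gamma\in\mathbb C\epsilon^{-1}+\epsilon\,\mathbb C[[\epsilon]]\ \text{ if }N\mid\partial\gamma.\tag{3}$$
We have $[\xi^\alpha,\xi^\beta]=(t^h-t^{-h})\xi^{\alpha+\beta}$ with $h=\langle\alpha,\beta\rangle$. The integer $N$ divides none, one or all of $\partial\alpha,\partial\beta,\partial(\alpha+\beta)$. In the last two cases $N\mid h$, so $t^h-t^{-h}=\pm2\sinh(h\epsilon)$ is odd in $\epsilon$. In each case (3) is preserved by the bracket.

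The incoming terms satisfy (3). Indeed, a term of (2) with $N\mid k$ is odd in $\epsilon$ with at most a simple pole. A term with $N\nmid k$ is regular, and vanishes at $\epsilon=0$ if $N\mid w$. Hence the outgoing terms satisfy (3).

We now show, by induction on the divisibility of $\gamma$, that $P_\gamma^+(\zeta)=0$ whenever $\zeta^{2w}=1\ne\zeta^2$. Take the constant term in $\epsilon$ of (2), which is zero by (3). Terms with $N\mid k$ are odd, by the symmetry of $P^+$. Terms with $N\nmid k$ and $k>1$ vanish at $\epsilon=0$, by induction applied to $\gamma/k$ and $\zeta^k$. Only $k=1$ remains, so $P^+_\gamma(\zeta)=0$. These $\zeta$ are exactly the roots of $[w]$, which is monic with simple roots. So $[w]$ divides $P^+_\gamma$ in $\mathbb Z[t^{\pm1}]$.

*Monotonicity.* Work in $\Gamma\oplus\mathbb Z$, placing $n_a$ in degree $0$ and $n_{a'}-n_a$ in degree $1$. The output is non-negative. Its degree zero part is $n_{\mathcal Sa}$ and its sum over degrees is $n_{\mathcal Sa'}$. ∎

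## 3. The weights of a Kodaira fibre

The holomorphic form $\eta_{\partial\gamma}=dZ_\gamma$ depends only on $\partial\gamma$. We orient $\Lambda$ so that $\operatorname{Im}(\eta_m/\eta_{m'})$ has the sign of $\langle m,m'\rangle$. Near a nodal fibre with thimble $\delta$, the function $Z_\delta$ is a coordinate and
$$Z_\alpha=\frac{\langle\alpha,\delta\rangle}{2\pi i}Z_\delta\log Z_\delta+\text{holomorphic}.\tag{4}$$
So the counterclockwise monodromy is $\alpha\mapsto\alpha+\langle\alpha,\delta\rangle\delta$.

Let $V$ be a small closed disc around $p\in\Delta$, and let $y\in\partial V$. The *local classes* form the lattice $\Gamma^p_y=H_2(\pi^{-1}V,L_y)\subset\Gamma_y$. Its rank $\nu$ is the Euler number of the fibre. The kernel $R_p$ of $\partial$ is spanned by the components of the fibre. An additive fibre is simply connected, so in that case $\partial:\Gamma^p\to\Lambda$ is onto.

Define the Seifert form by $\chi(\alpha,\beta)=-\alpha\cdot\beta'$, where $\beta'$ is $\beta$ moved slightly counterclockwise along $\partial V$. It is flat, and positive definite on $R_p$.

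Deform the fibre into nodal fibres, and join their base points to $\partial V$ by disjoint slits. Number the slits counterclockwise from $y$. By Picard–Lefschetz theory, the thimbles $e_i$ along paths avoiding the slits form a basis of $\Gamma^p_y$, and
$$\chi(e_i,e_i)=1,\qquad \chi(e_i,e_j)=-\langle e_i,e_j\rangle,\qquad\chi(e_j,e_i)=0\qquad(i<j).\tag{5}$$

For $I_n$, the form $\chi$ is the standard form on $\mathbb Z^n$. We set $N_p(\pm de_i)=b_d$, and $N_p=0$ otherwise. The rest of this section treats additive fibres.

### Seeds

A *seed* $s$ is a list of primitive vectors $v_1,\dots,v_\nu\in\mathbb Z^2$. Define $\partial:\mathbb Z^\nu\to\mathbb Z^2$ by $\partial e_i=-v_i$. Let $a_s(de_i)=b_d$ for $d\geq1$, and let $a_s$ vanish elsewhere. Put
$$N_s=\mathcal Sa_s\ \text{ on }\mathbb Z_{\geq0}^\nu,\qquad N_s(-de_i)=b_d,\qquad N_s=0\ \text{ elsewhere}.$$
By Proposition 2.3, $n_{N_s}$ takes values in $\mathbb Z_{\ge0}$.

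For $m\ne0$, order the $v_i$ by their angle in $[0,2\pi)$ from $m$, and define $\chi_{s,m}$ by (5). Put $T_i\alpha=\alpha+\langle\alpha,e_i\rangle e_i$. Substitution in (5) gives two facts.

- If $e_1$ is first, $T_1$ is an isometry to the form for the order in which $e_1$ is moved to last.
- $M=T_1^{-1}\cdots T_\nu^{-1}$ satisfies $\chi(\beta,M\alpha)=\chi(\alpha,\beta)$. So $M$ is an isometry determined by $\chi$.

We use the same letters for the induced maps of $\mathbb Z^2$. Call $s$ a *Kodaira seed* if $\chi_{s,m}$ is isometric to the Seifert form of an additive fibre. Since $\chi(\beta,\alpha)-\chi(\alpha,\beta)=\langle\alpha,\beta\rangle$, the map $\partial$ is then onto, and $\chi$ is positive definite on $R=\ker\partial$.

**Definition.** Put $N_p(\alpha)=N_s(\gamma)$ whenever there is an isometry $(\Gamma^p,\chi)\to(\mathbb Z^\nu,\chi_{s,\partial\gamma})$ taking $\alpha$ to $\gamma$.

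**Proposition 3.1.**

1. *The value $N_p(\alpha)$ does not depend on the seed or the isometry.*
2. *For every $\alpha$ with $\partial\alpha\ne0$, such an isometry exists for the seed in the table of Theorem A.*
3. *For each Kodaira seed there is $C$ such that $\|\gamma\|\le C\|\partial\gamma\|$ whenever $N_s(\gamma)\ne0$. The same holds for $N_p$.*

*Proof.* Let $s$ be a Kodaira seed. Choose a smooth complete fan containing the $v_i$, with counterclockwise primitive generators $f_0,\dots,f_{k-1},f_k=f_0$, where $\partial\gamma\in\mathbb Z_{>0}f_0$. For each $i$, blow up the toric surface at a general point of the divisor of $v_i$. This gives a surface $Y$ with anticanonical cycle $D=\sum D_j$ and exceptional curves $E_i$.

If $\partial\alpha=wf_j$ with $w\ge0$, let $\beta(\alpha)\in\operatorname{Pic}Y$ be the class with
$$\beta(\alpha)\cdot E_i=\alpha_i,\qquad\beta(\alpha)\cdot D_l=w\delta_{jl}.$$
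By [GPS, Theorem 5.4] and [GHK1, Theorem 3.25], $N_s(\gamma)$ is the genus zero relative invariant of $(Y,D)$ in class $\beta(\gamma)$, with one contact point.

The map $\beta$ identifies $R$ with $D^\perp$. For $\rho\in R$, the toric part of $\beta(\rho)$ is the divisor of the piecewise linear function $f\mapsto\sum_{v_i\text{ before }f}\rho_i\langle v_i,f\rangle$. Hence
$$\beta(\rho)\cdot\beta(\gamma)=\sum_{i<j}\rho_i\gamma_j\langle v_i,v_j\rangle-\sum_i\rho_i\gamma_i=-\chi_{s,\partial\gamma}(\rho,\gamma).\tag{6}$$
The same computation applies to two classes in $R$. So $D^\perp$ is negative definite, and the matrix $(D_j\cdot D_l)$ has a positive eigenvalue. Perron–Frobenius gives $H=\sum h_jD_j$ with all $h_j>0$ and all $H\cdot D_j>0$. It is ample when no curve is disjoint from $D$.

(1) We recover $(Y,D,\beta(\gamma))$ from $(\chi,\gamma)$. Let $S_j$ be the composite of the $T_i$ met in turning from $f_0$ up to, but excluding, $f_j$. It is an isometry $\chi_{s,f_0}\to\chi_{s,f_j}$, and $S_k=M^{-1}$.

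Apply $S_{j+1}^{-1}$ to the cone $(f_j,f_{j+1})$. The images fit together into a sector $\Sigma$ with rays $m_j=S_j^{-1}f_j$, running from $m_0$ to $Mm_0$. Each $T_i^{-1}$ turns directions weakly clockwise, so the angle of $\Sigma$ lies in $(0,2\pi]$. Thus $\Sigma$ is determined by its edges, and hence by $(\chi,\gamma)$.

Given two seeds with isometric $(\chi,\gamma)$, choose both fans from one smooth subdivision of $\Sigma$. Call the resulting pairs $(Y,D)$ and $(Y',D')$. The toric relations give
$$m_{j-1}+D_j^2\,m_j+m_{j+1}=0,\qquad m_{-1}:=M^{-1}m_{k-1},$$
so $D_j^2=D_j'^2$. We obtain a rational isometry of Picard groups that sends $D_j$ to $D'_j$ and is the identity on $R$. By (6), it sends $\beta(S_j\alpha)$ to $\beta'(S'_j\alpha)$ whenever $\partial\alpha\in\mathbb Z_{\ge0}m_j$. These classes generate the Picard groups, because $\partial$ is onto. So the isometry is integral and matches the classes of $\gamma$.

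Every period point $D^\perp\to\mathbb C^*$ arises from some choice of centres [GHK2, §2]. Choose the centres so that the two period points correspond and are injective. Then the centres are distinct, no curve is disjoint from the boundary, and $H$ is ample on both surfaces. The Torelli theorem [GHK2, Theorem 1.8 and the remarks after it] says that an isometry preserving boundary classes, internal $(-2)$-curves, period points and some ample class comes from an isomorphism of pairs. So the two invariants agree.

(2) For the seed in the table, the action of $M$ on $\mathbb Z^2$ is
$$\begin{pmatrix}1&1\\0&1\end{pmatrix}^{\nu_1}\begin{pmatrix}1&0\\-1&1\end{pmatrix}^{\nu_2}\begin{pmatrix}0&1\\-1&2\end{pmatrix}^{\nu_3},$$
with trace $2-\nu_1\nu_2-\nu_1\nu_3-\nu_2\nu_3+\nu_1\nu_2\nu_3$. For $(2,2,n+2)$ it is minus the $n$-th power of the third matrix. In the other cases the trace and $\nu\bmod12$ determine the conjugacy class. In every case we get Kodaira's monodromy.

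By [CV], a factorization of a Kodaira matrix into $\nu$ conjugates of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, where $\nu$ is the Euler number, is unique up to Hurwitz moves. Hurwitz moves change the basis of thimbles and preserve the isometry class of (5). So $(\Gamma^p,\chi)\cong(\mathbb Z^\nu,\chi_{s,(1,0)})$.

The sectors $\Sigma,M\Sigma,M^2\Sigma,\dots$ are adjacent. Finitely many of them cover the plane, since $M$ has no positive eigenvalue on $\mathbb R^2$. Apply a power of $M$ to move $\partial\alpha$ into $\Sigma$, and then the appropriate $S_j$. This is the required isometry. Only finitely many isometries are used as $\alpha$ varies.

(3) Fix one fan containing the $v_i$, with surface $Y_0$ and ample class $H$ supported on its boundary. If $N_s(\gamma)\neq0$, the image of $\beta(\gamma)$ in $Y_0$ is effective and has $H$-degree $O(\|\partial\gamma\|)$. The degree bounds the norm of an effective class, and hence the numbers $\gamma_i=\beta(\gamma)\cdot E_i$. The claim for $N_p$ follows from the last sentence of (2). ∎

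## 4. Tropical discs

A *trajectory* of class $\alpha$ is a path in $B_0$, with $\alpha$ parallel along it and $\partial\alpha\ne0$, on which $Z_\alpha$ is real, positive and increasing. We parametrize it by its *energy* $E=Z_\alpha$.

Choose local primitives $Z_m$ of $\eta_m$, linear in $m$. The formula $\langle m,x\rangle=\operatorname{Im}Z_m$ defines an oriented affine chart $x$. In it, trajectories of class $\alpha$ are straight with direction $\partial\alpha$.

### Behaviour near a singular fibre

Let $z$ be a coordinate at $p\in\Delta$. By Kodaira's description of the periods, in a suitable basis on each sector,
$$\eta_{(k,l)}=z^{\kappa-1}h(z)\,(k+l\tau(z))\,dz,$$
where $h$ has a nonzero limit at $0$. For finite monodromy, $\kappa=1-\nu/12$ and $\tau$ has a non-real limit. For $I_n$ and $I_n^*$ with $n\geq1$, we have $\kappa=1$ and $1/2$ respectively, and $\tau=\frac n{2\pi i}\log z+O(1)$.

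In particular $|\eta_m|\ge c|dz|$ for nonzero integral $m$. So in a fixed metric on $B$, the length of a trajectory is at most a constant times the energy gained.

Let $Z^p_m(z)=\int_0^z\eta_m$, integrated along the radius. Since $|l|\le|k+l\tau|/|\operatorname{Im}\tau|$, dominated convergence gives
$$Z_m^p(z)=(\kappa^{-1}+o(1))\,\eta_m(z\partial_z)\qquad(z\to0),\tag{7}$$
uniformly in nonzero real $m$. Fix disjoint discs $U_p$ on which the error is less than $\kappa^{-1}/2$.

The difference $c_p(\alpha)=Z_\alpha-Z^p_{\partial\alpha}$ is constant under parallel transport in $U_p\setminus p$. It vanishes on $\Gamma^p$. For $I_n$ this is clear on thimbles. For an additive fibre, $c_p$ vanishes on $R_p$, and $\Lambda$ has no nonzero monodromy-invariant linear form.

Call $\sigma$ *generic* if no $c_p$ takes a nonzero real value. Then $e^{i\theta}\sigma$ is generic for all but countably many $\theta$. By (7), a trajectory in $U_p$ satisfies
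$$\frac{d\log z}{dE}=\frac{\kappa^{-1}+o(1)}{E-c_p(\alpha)}.\tag{8}$$
If $c_p(\alpha)=0$, it emanates from $p$ with $|z|$ increasing, and we call it *radial*. By (7), radial trajectories through one point are collinear. If $c_p(\alpha)$ is not real, the right side of (8) is bounded. So for generic $\sigma$, no trajectory runs into $\Delta$.

### The count

Let $\sigma$ be generic. An *initial ray* is a trajectory emanating from some $p$, with class $\alpha\in\Gamma^p$ and $N_p(\alpha)\ne0$.

A *tropical disc* is a finite rooted tree with labelled leaves, whose edges are nonconstant trajectory segments directed towards the root. Its leaf edges are initial segments of initial rays. At each internal vertex, the incoming edges are not all collinear, and their classes add up to the outgoing class. The class and energy of the disc are those at its root. A disc with $k$ leaves has weight
$$\frac1{k!}\prod_{\text{leaves}}N_p(\alpha)\prod_{v}G(v).$$

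Given $(\gamma,u)$, rotate $\sigma$ so that $Z_\gamma(u)>0$. If $\sigma$ is then generic, define $\tilde\Omega^{\rm trop}(\gamma;u)$ as the total weight of discs with class $\gamma$ and root $u$. For nodal fibres this is Lin's count in (F1). He resolves each vertex into the trivalent trees counted by $G$, and his recursion in [L2, §4.1] is the operator $\mathcal S$.

A *composite ray* is a disc with an internal vertex whose root edge is prolonged indefinitely. It is *born* at its last vertex. We call $u$ *generic* for $\gamma$ if the rotated $\sigma$ is generic and no composite ray of class $\gamma$ is born at $u$. The next lemma shows that such points are dense.

**Lemma 4.1.** *For generic $\sigma$ and any $\lambda$, only finitely many composite rays are born with energy at most $\lambda$. Consequently only finitely many discs of energy at most $\lambda$ have a given root. Moreover, discs of energy at most $\lambda$ meet a sufficiently small neighbourhood of $\Delta$ only in the initial radial segments of their leaves.*

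*Proof.* By Proposition 3.1(3) and (7), only finitely many initial rays reach a given compact subset of $B_0$ with bounded energy. Their energies there are bounded below. Also, two compact trajectory segments have finitely many non-collinear crossings. This gives the following observation.

(∗) Fix finitely many compact trajectory segments in $B_0$. Consider vertices of bounded energy with one incoming edge on these segments, and every other incoming edge on these segments or on an initial ray. There are finitely many possibilities.

Choose smaller discs $U'_p\Subset U_p$. Choose $\varepsilon>0$ so that a path of trajectories gaining energy at most $\varepsilon$ stays in $U'_p$ if it starts at $p$, and stays in $U_p$ if it meets $U'_p$. A disc of energy at most $\varepsilon$ has no internal vertex, because radial edges are collinear. So it is a single radial segment in some $U'_p$. We call it *light*.

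This proves the first claim for $\lambda=\varepsilon$. Assume it for $\lambda$, and consider rays born with energy at most $\lambda+\varepsilon$.

Suppose first that each incoming edge at the birth vertex lies on an initial ray, or on a composite ray born with energy at most $\lambda$. These edges are not all initial radial segments. So one lies on one of finitely many composite rays, or on an initial ray that has already left its $U'_p$. By (∗) there are finitely many such births. Call them *ordinary*.

Otherwise some incoming edge was born with energy greater than $\lambda$, and all the others are light. Following that edge backwards gives a chain of vertices $y_1,\dots,y_k$, where $y_1$ is ordinary and only light edges join at $y_2,\dots,y_k$. The chain gains energy less than $\varepsilon$, so it lies in one $U_p$.

Light edges have $c_p=0$. Hence $c_p$ is constant along the chain, with a value determined by the birth at $y_1$. This value is not zero, since otherwise all edges at $y_2$ would be collinear. So it is not real, and by (8) the chain stays in a fixed compact subset of $B_0$. There the light edges have energy bounded below, so $k$ is bounded. Applying (∗) repeatedly completes the induction.

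The remaining claims follow from the first and from the opening paragraph. ∎

**Proposition 4.2.** *For generic $\sigma$, the numbers $n$ attached to $\tilde\Omega^{\rm trop}$ by (1) are non-negative integers. They do not decrease along trajectories.*

*Proof.* Sort the discs of class $\gamma$ and root $u$ by their last vertex. Put $a_y=\tilde\Omega^{\rm trop}(\,\cdot\,;y)$ on classes with positive real $Z$ at $y$. Then $n(\gamma;u)$ is a finite sum of terms
$$(n_{\mathcal Sa_y}-n_{a_y})(\gamma)$$
over earlier points $y$ of the trajectory. One adds $n_{N_p}(\gamma)$ if the trajectory emanates from $p$ with a local class, and this lies in $\mathbb Z_{\ge0}$ by §3.

Each displayed term depends only on classes of smaller energy at $y$. Below a given energy only finitely many such terms are nonzero, by Lemma 4.1. Induction on their energies, using Proposition 2.3, shows that all lie in $\mathbb Z_{\geq0}$. ∎

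## 5. Splitting the singular fibres

Fix a generic $\sigma$, a number $\lambda$, and small closed coordinate discs $V_p\subset U_p$.

By local Torelli, the deformations $(X',\sigma')$ in which the fibre class $F$ stays of type $(1,1)$ form the germ of $\{\sigma'\in F^\perp\otimes\mathbb C:\sigma'^2=0\}$. The fibration deforms with them, and we identify the bases. For $X'$ near $X$, all singular fibres lie close to the points $p$. Away from them we identify $\Gamma$, $\Gamma^p$ and $\chi$ with those of $X$, and $Z'$ converges smoothly to $Z$.

An *inner disc* of $X'$ is a tropical disc with root on $\partial V_p$ and otherwise contained in the interior of $V_p$. Let $N'(\alpha;y)$ be the total weight of inner discs with class $\alpha$ and root $y$.

**Proposition 5.1.** *There are $(X',\sigma')$ arbitrarily near $(X,\sigma)$, with only nodal singular fibres and with $\sigma'$ generic, such that*
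$$N'(\alpha;y)=N_p(\alpha)$$
*for all $p$, all $y\in\partial V_p$, and all $\alpha\in\Gamma^p_y$ with $\partial\alpha\ne0$ and $0<Z'_\alpha(y)\le\lambda$.*

*Proof.* **Step 1: real periods.** Let $\rho_1,\dots,\rho_l$ be fibre components giving a basis of $\bigoplus R_p$. The classes $\sigma,F,\rho_1,\dots,\rho_l$ are linearly independent. So the periods of the $\rho_i$ are part of a coordinate system on the deformation space.

The locus where these periods are real therefore lies in no proper analytic subset. Surfaces with a non-nodal singular fibre form a proper analytic subset [L3, Theorem 4.1]. Hence there is a nodal $X_1$ arbitrarily near $X$ on which all periods of all $R_p$ are real.

We show that every $(X',\sigma')$ close enough to $X_1$, with $\sigma'$ generic, works.

For a fibre $I_n$ this is immediate. All vanishing cycles agree, so inner discs have no vertices. Each $Z'_{e_i}$ is a coordinate on $V_p$, and the rays $\pm Z'_{e_i}>0$ run to the boundary. From now on the fibre is additive and $V=V_p$.

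**Step 2: $X_1$ is radial.** On $X_1$, the function $\operatorname{Im}Z_\alpha$ for a local class depends only on $\partial\alpha$. So
$$\langle\partial\alpha,x\rangle=\operatorname{Im}Z_\alpha$$
defines affine charts on $V$, away from the nodal points, with *linear* transition maps. The dilations $x\mapsto e^tx$ define a local flow.

Near a nodal point with thimble $\delta$, cut along a half of the curve $\operatorname{Im}Z_\delta=0$. By (4), $x$ extends continuously over the cut and the point. It is a local homeomorphism, since one coordinate is $\operatorname{Im}Z_\delta$ and the other is strictly monotone on its level curves. The cut maps into a line through $0$. So the flow extends over the nodal points, and everywhere it is locally conjugate to dilation of the plane. In particular its fixed points are sources.

The flow crosses $\partial V$ outwards. For $X$ this follows from (7), which shows that it is positively tangent to the radial direction. The property persists for $X_1$.

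Thus the backward flow is defined for all time. It contracts the finite affine area, so there is no periodic orbit. By Poincaré–Bendixson, each backward orbit converges to a source. The basins are open and $V$ is connected, so there is exactly one source $o$.

For each nodal point $q_i\ne o$, take its forward orbit as a slit. If $q_i=o$, take either of the two orbits that leave it along $\operatorname{Im}Z_\delta=0$. The complement of the slits is simply connected, as the backward flow shows. Trivialize $\Lambda$ there.

The map $x$ extends continuously to $V$, commutes with the flow, and is injective near $o$. Hence it is a homeomorphism onto a star-shaped plane domain. The $i$-th slit lies on a ray $\mathbb R_{\ge0}v_i$, where $v_i$ is its vanishing cycle. Orient the thimbles by $\partial e_i=-v_i$. By (5), $s=(v_i)$ is a Kodaira seed for our fibre.

**Step 3: a planar model for $X'$.** As slits in $X'$, take the trajectories of $-e_i$ from the nodal points $q_i$. Near the old slit, $Z'_{e_i}$ is holomorphic with nonzero derivative, even at other nodal points on it, since they have the same vanishing cycle. So the new slits are close to the old ones.

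The new slits are disjoint. For different $v_i$ this follows from closeness. For equal $v_i$ they are parallel, and cannot overlap because no trajectory runs into a singular point.

Off the slits, the local classes are identified with $\mathbb Z^\nu$. Using a fixed splitting of $\partial$, write
$$\operatorname{Im}Z'_\gamma=\langle\partial\gamma,x\rangle-\mu(\gamma),$$
where the linear form $\mu$ tends to zero as $X'\to X_1$. As before, $x$ extends to a local homeomorphism on $V$. Its argument on $\partial V$ still increases strictly and winds once. So it embeds $V$ as a star-shaped domain $P$.

Trajectories of class $\gamma$ lie on the line $\ell_\gamma=\{\langle\partial\gamma,x\rangle=\mu(\gamma)\}$. From $q_i$, the classes $de_i$ travel in direction $-v_i$, and the classes $-de_i$ travel along the slit. By (4), the slits obey the slit rule of §2.

Compare inner discs with planar trees whose leaves have classes $de_i$ and weights $b_d$ and come from infinity along $\ell_{e_i}$. We require these trees to stay inside $P$ after their leaves enter it, and stop them at the root $y$.

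In both kinds of tree, delete each leaf that runs along its own slit and ends on it. Start the other planar leaves at $q_i$, and mark all crossings of slits as vertices. The total weight above a resulting tree is a product of vertex factors and leaf weights. By Lemma 2.2 it is the same in the two pictures.

A resulting planar tree in which some edge runs into a point $q_i$ has total weight zero. Otherwise the same comparison, just before the first such point, would give a trajectory of $X'$ running into a singular point.

So $N'$ equals this restricted planar count, apart from the single edges of class $-de_i$ along the slits.

**Step 4: only boundedly many classes matter.** Let $\gamma\in\mathbb Z^\nu$ be the coordinates of $\alpha$ at $y$, with $0<Z'_\alpha(y)\le\lambda$. Suppose $N_p(\alpha)\ne0$ or $N'(\alpha;y)\ne0$. We claim that the trajectory leaves $V$ at $y$, and that $\|\gamma\|$ is bounded independently of $X'$ near $X_1$.

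If $N_p(\alpha)\ne0$, both claims follow from Proposition 3.1(3), (7) and closeness to $X$.

Suppose $N'(\alpha;y)\ne0$. The root edge arrives from inside $V$. To bound $\partial\gamma$, fix a collar of $\partial V$ without singular points. For almost every circle in the collar, $\partial\gamma$ is the sum of the boundary classes at the last crossings of that circle, transported along paths of bounded length in the collar. Integrating over the radius bounds $\|\partial\gamma\|$ by a constant times the energy.

It remains to bound $\gamma$ by $\partial\gamma$, and we may assume $\gamma\in\mathbb Z^\nu_{\ge0}$. Along $\ell_\gamma$, the unrestricted planar count changes by $\mathcal S$ at each vertex. By Lemma 2.1 its final value is $N_s(\gamma)$. The restricted count changes in the same way inside $P$, but loses all trees that leave $P$. Apply Proposition 2.3, inductively on $\sum\gamma_i$ and along each line. It shows that the numbers $n$ of the restricted count lie between $0$ and $n_{N_s}$. So $\gamma$ is a positive multiple of a class in the support of $N_s$, and Proposition 3.1(3) gives the bound.

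**Step 5: conclusion.** Only finitely many $\gamma$ remain. When $\mu$ is small, all vertices of all planar trees of these classes lie in a small round disc about $0$ inside $P$. Each $\ell_\gamma$ leaves $P$ at a single point, close to the ray $\mathbb R_{>0}\partial\gamma$. Lemma 2.1 gives $N'(\alpha;y)=N_s(\gamma)$ there. For $\gamma=-de_i$ this holds by definition.

The order of the slits from $y$ is the order defining $\chi_{s,\partial\gamma}$, except that some slits with $v_i\in\mathbb R_{>0}\partial\gamma$ may come last instead of first. The corresponding isometries $T_i$ fix $\gamma$. By (5) and Proposition 3.1(1), $N_s(\gamma)=N_p(\alpha)$. ∎

## 6. Proofs of the main theorems

**Proof of Theorem A.** Rotate $\sigma$ so that $Z_\gamma(u)>0$, and take $\lambda>Z_\gamma(u)$. By Lemma 4.1, choose the $V_p$ away from $u$ and so small that discs of energy at most $\lambda+1$ meet a neighbourhood of them only in initial radial segments. Take $X'$ as in Proposition 5.1, and $u'$ near $u$ with $Z'_\gamma(u')>0$.

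Define an *outer disc* of $X'$ like a tropical disc, but lying outside the interiors of the $V_p$. Its leaves start at points $y\in\partial V_p$, with local classes $\alpha$ such that $Z'_\alpha(y)>0$ and $N_p(\alpha)\ne0$. They have weight $N_p(\alpha)$.

The energies of these leaves are uniformly bounded below. So outer discs of energy at most $\lambda$ have boundedly many edges, of bounded lengths and classes. As $X'\to X$, any sequence of them has a convergent subsequence. Contract the edges of length zero in the limit, and extend the leaves radially back to $\Delta$. The result is a disc of $X$, after prolonging the root edge if necessary.

By the choice of $V_p$, it follows that for $X'$ near $X$, such an outer disc has no vertex near $V_p$ and never returns to $V_p$.

Now prune from each disc of $X'$ with class $\gamma$ and root $u'$ all its inner subdiscs, and sum over the pruned parts. By Proposition 5.1, each contributes the factor $N_p(\alpha)$. If these factors are nonzero, the remaining tree cannot return to any $V_p$, since its first return would be that of an outer disc. Hence $\tilde\Omega^{\rm trop}_{X'}(\gamma;u')$ is the weighted count of outer discs.

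By the same compactness, each of these is close to exactly one of the finitely many discs of $X$ with class $\gamma$ and root $u$. The root edge cannot shrink to a point, because $u$ is generic.

Conversely, fix such a disc of $X$. Its leaves deform uniquely, since they cross $\partial V_p$ transversally. Treat its vertices in order, in affine charts. By Lemma 2.1, the resolutions of a vertex $v$ have total weight $G(v)$, and all leave along the same trajectory. The last trajectory is $\operatorname{Im}Z'_\gamma=0$, so it passes through $u'$. Thus the nearby outer discs have total weight equal to that of the given disc.

Therefore $\tilde\Omega^{\rm trop}_{X'}(\gamma;u')=\tilde\Omega^{\rm trop}_X(\gamma;u)$. Using (F2) and then (F1),
$$\tilde\Omega_X(\gamma;u)=\tilde\Omega_{X'}(\gamma;u')=\tilde\Omega^{\rm trop}_{X'}(\gamma;u')=\tilde\Omega^{\rm trop}_X(\gamma;u).$$
The descriptions of $N_p$ were proved in Proposition 3.1. Finally, discs of small energy are single radial segments, so $\tilde\Omega(\alpha;u)=N_p(\alpha)$ for local classes of small area. ∎

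**Proof of Theorem B.** By (F2) we may move $u$ slightly, so that it is generic for all $\gamma/k$. Then apply Theorem A and Proposition 4.2. ∎
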